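\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}[1]{\mathbf{B}_{#1}}
\newcommand{\mity}{\mathfrak{m}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp non-strict singularity and cosingularity]{Sharp Non-strict Singularity and Cosingularity of Optimal Sobolev Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{46E35, 46E30, 47B06}
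\keywords{Sobolev spaces, optimal spaces, strictly singular operators, strictly cosingular operators, $s$-numbers, Lambda spaces}

\begin{abstract}
Let $X$ be a rearrangement-invariant (r.i.) space, let $1\le m<n$, and let $V_0^mX(\Omega)\to Y_X(\Omega)$ be the Sobolev embedding with the smallest r.i.\ target. Lang and Mihula proved that it is not strictly singular when $X=\Lambda^q_w$ and the weight $w$ satisfies certain integral conditions.

For every normable $\Lambda^q_w$, $q\in[1,\infty)$, with $Y_X\ne L^\infty$, we show that the identity of $\ell_q$ factors through the embedding, and that the best constant in this factorization is the essential norm. Thus the copy of $\ell_q$ is complemented, and all strict $s$-numbers converge to the essential norm.

We also show that the dual phenomenon occurs for all r.i.\ spaces: the optimal embedding is strictly cosingular if and only if $Y_X=L^\infty$. Its Mityagin numbers are then of exact order $N^{-m/n}$. Otherwise they are bounded below by a constant depending only on $m$ and $n$, which is sharp for $m=1$. Finally, we characterize strict cosingularity for arbitrary r.i.\ targets.
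\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subseteq\R^n$ and $1\le p<n/m$, the Sobolev inequality says that $V_0^mL^p(\Omega)$ is embedded in $L^{p^*}(\Omega)$, where $1/p^*=1/p-m/n$. The target can be shrunk to the Lorentz space $L^{p^*,p}(\Omega)$, and no further among rearrangement-invariant spaces (r.i.\ spaces). Kerman and Pick \cite{KP06} described such a smallest target $Y_X$ for every r.i.\ space $X$. This gives the optimal embedding
\begin{equation}\label{E:optimal}
I_X\colon V_0^mX(\Omega)\to Y_X(\Omega),\qquad 1\le m<n.
\end{equation}
If $Y_X\neq L^\infty$, it is not compact \cite{KP08}, and one would like to know how far from compact it is.

The first results in this direction concerned embeddings that are still close to compact ones. Bourgain and Gromov \cite{BG} showed that the Bernstein numbers of $V_0^1L^1\to L^{n/(n-1)}$ tend to zero, and Lang and Musil \cite{LMu} proved the same for $V_0^1L^{n,1}\to L^\infty$. In contrast, Lang and Mihula \cite{LM23} found that $V_0^mL^p\to L^{p^*,p}$ is not strictly singular, and that its Bernstein numbers all equal its norm. Extensions to Sobolev--Lorentz spaces are in \cite{CLY,GLM}. These proofs of non-strict singularity rely on the scaling of the norms involved.

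The closest earlier work is \cite{LM25}, where Lang and Mihula dispensed with scaling. Their main theorem \cite[Theorem~4.5]{LM25} concerns normable Lambda spaces $X=\Lambda^q_w$, $q\in[1,\infty)$. It assumes that $W(t)=\int_0^tw$ satisfies
\begin{equation}\label{E:LM}
\int_t^1 s^{\frac mn-1}W(s)^{-\frac1q}\dd s\lesssim t^{\frac mn}W(t)^{-\frac1q},\qquad t\in(0,1),
\end{equation}
and, if $q>1$, two further integral conditions. The conclusion is that \eqref{E:optimal} is bounded below on a copy of $\ell_q$, with an unspecified constant. Are these conditions needed? What is the best constant, and can the subspace be complemented? Is there a form of the phenomenon that holds for all r.i.\ spaces?

The background is collected in Section~\ref{S:prel}. In Section~\ref{S:general} we answer the last question by passing from subspaces to quotients, that is, to \emph{strict cosingularity}. For every r.i.\ space $X$, we prove (Theorem~\ref{T:dichotomy}) that
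\[
I_X\text{ is strictly cosingular}\iff I_X^*\text{ is strictly singular}\iff Y_X=L^\infty.
\]
The Mityagin numbers of $I_X$, which quantify this property, are either bounded below or of exact order $N^{-m/n}$. In the former case they all equal $\|I_X\|$ if $m=1$. Theorem~\ref{T:all} then characterizes the strictly cosingular embeddings $V_0^mX(\Omega)\to Y(\Omega)$ for all r.i.\ targets $Y$. Strict cosingularity has been studied for inclusions of function lattices (see \cite{CoPu}), but we know of no earlier treatment of it for Sobolev embeddings.

In Section~\ref{S:Lambda} we answer the other questions (Theorem~\ref{T:main}). Let $X=\Lambda^q_w$ be normable and $Y_X\ne L^\infty$. For every positive $\rho$ less than the essential norm $\|I_X\|_e$, which is not zero, we construct contractions $A$ and $B$ such that the composition
\[
\ell_q\xrightarrow{\ A\ }V_0^m\Lambda^q_w(\Omega)\xrightarrow{\ I_X\ }Y_X(\Omega)\xrightarrow{\ B\ }\ell_q
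\]
equals $\rho\Id$. The assumption $Y_X\ne L^\infty$ is necessary, and $I_X$ is not bounded below by any $\rho>\|I_X\|_e$ on an infinite-dimensional subspace. The same factorization holds for every non-compact embedding $V_0^m\Lambda^q_w(\Omega)\to\Lambda^q_v(\Omega)$ with normable target. Scaling is replaced by a higher-order truncation that increases the Sobolev norm by an arbitrarily small amount (Proposition~\ref{P:truncation}).

Outside the Lambda scale, we obtain a factorization when $X$ satisfies an optimal domain condition (Proposition~\ref{P:domain}). For a completely general $X$, our results concern quotients and the adjoint, and we make no claim about the strict singularity of $I_X$ itself.

\section{Preliminaries}\label{S:prel}

In what follows, $\Omega\subseteq\R^n$ is a bounded domain with $|\Omega|=1$ and $0\in\Omega$, $1\le m<n$, and $\alpha=m/n$. Scalars are real, $\omega_n$ is the volume of the unit ball of $\R^n$, and $\ball{E}$ is the closed unit ball of a Banach space $E$. The symbols $\lesssim$ and $\approx$ denote inequality and equivalence up to multiplicative constants. We put $\supp f=\{f\ne0\}$ and call a sequence of functions \emph{disjoint} if their supports are pairwise disjoint. Unless stated otherwise, $\lambda=\{\lambda_j\}$ is a finitely supported sequence. Subsequences are not relabeled.

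\subsection{Rearrangement-invariant function spaces}\label{SS:ri}
We follow \cite{BS}. In particular, r.i.\ spaces have the Fatou property, so that $X''=X$, where $X'$ is the associate space. The letter $X$ stands for both $X(\Omega)$ and $X(0,1)$. We write $f^*$ for the nonincreasing rearrangement, $f^{**}(t)=\frac1t\int_0^tf^*$, and $\varphi_X(t)=\|\chi_{(0,t)}\|_X$. By H\"older's inequality,
\begin{equation}\label{E:holder}
\int_E|g|\le\varphi_X(|E|)\|g\|_{X'}.
\end{equation}

We have $X\ne L^\infty$ if and only if $\varphi_X(0^+)=0$. Assume this for the present paragraph. Then $\ball{X'}$ is uniformly integrable by \eqref{E:holder}. The closure $X_b$ of $L^\infty$ in $X$ consists of the functions with absolutely continuous norm, and $(X_b)^*=X'$ \cite[Chapter~2, Theorem~5.5]{BS}. We will use the disjointification of Kadec and Pe\l czy\'nski \cite{KaPe} in the following form. If $f_j\in X_b$, $|\supp f_j|\to0$ and $\delta>0$, then, along a subsequence, there are pairwise disjoint sets $E_j$ such that
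\begin{equation}\label{E:disjoint}
f_j\chi_{E_j}\in L^\infty\quad\text{and}\quad\|f_j-f_j\chi_{E_j}\|_X\le\delta2^{-j}.
\end{equation}
Indeed, if $|\supp f_j|$ decreases fast enough and $L_j$ is large enough, we can take $E_j=\{0<|f_j|\le L_j\}\setminus\bigcup_{i>j}\supp f_i$.

A linear operator of norm at most $C$ on $L^1$ and on $L^\infty$ has norm at most $C$ on every r.i.\ space \cite[Chapter~3, Theorem~2.2]{BS}. Hence averaging operators are contractions, and
\begin{equation}\label{E:hardy}
\|H_\beta f\|_X\le\frac1\beta\|f\|_X\quad\text{for $\beta>0$, where }H_\beta f(t)=t^\beta\int_t^1f(s)s^{-\beta-1}\dd s.
\end{equation}

Let $q\in[1,\infty)$, and let $w\ge0$ be integrable on $(0,1)$ with $W(t)=\int_0^tw>0$ for $t>0$. The \emph{Lambda space} $\Lambda^q_w$ is defined by the functional $[\,\cdot\,]$ given by
\begin{equation}\label{E:Lambda}
[f]^q=\int_0^1f^*(t)^qw(t)\dd t=\int_0^\infty qs^{q-1}W(|\{|f|>s\}|)\dd s.
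\end{equation}
It is \emph{normable} if $[\,\cdot\,]$ is equivalent to an r.i.\ norm. Since exact constants matter here, we always equip a normable $X=\Lambda^q_w$ with the largest r.i.\ norm below $[\,\cdot\,]$. Explicitly,
\begin{equation}\label{E:envelope}
\|g\|_{X'}=\sup_{[f]\le1}\int|fg|,\qquad\|f\|_X=\sup_{\|g\|_{X'}\le1}\int|fg|.
\end{equation}
This norm is equivalent to $[\,\cdot\,]$, and it equals $[\,\cdot\,]$ if $w$ is nonincreasing. By dominated convergence, $X\ne L^\infty$ and $X_b=X$. If $q>1$, normability implies \cite[Theorem~4]{Saw} that
\begin{equation}\label{E:maximal}
\|f^{**}\|_X\lesssim\|f\|_X\quad\text{for every $f\in X$}.
\end{equation}

\subsection{Sobolev spaces and their optimal targets}\label{SS:sobolev}
The Banach space $V=V_0^mX(\Omega)$ consists of the functions $u$ on $\Omega$ whose extension by zero belongs to $W^{m,1}(\R^n)$ and for which $\|u\|_V=\|\,|\nabla^mu|\,\|_X$ is finite. By Rellich's theorem, it is compactly embedded in $L^1$. Define the r.i.\ space $Y_X$ by
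\begin{equation}\label{E:KP}
\|g\|_{Y_X'}=\|t^\alpha g^{**}(t)\|_{X'}.
\end{equation}
By \cite[Theorem~A]{KP06}, an r.i.\ space $Y$ satisfies $V\hookrightarrow Y$ if and only if $Y_X\hookrightarrow Y$. We then denote the embedding by $I\colon V\to Y$, and by $I_X$ if $Y=Y_X$ with the norm given by \eqref{E:KP}. Moreover, $Y_X=L^\infty$ if and only if $X\subseteq L^{n/m,1}$. Note that $Y_X'\ne L^\infty$, because $\varphi_{Y_X'}(t)\le t^\alpha\varphi_{X'}(1)$.

We recall the radial functions of \cite{KP06}, keeping track of the constants. Fix a ball centered at $0$ with closure in $\Omega$, and let $r_1$ be its measure. Let $X_0$ be the space of those $f\in X(0,1)$ that vanish on $(r_1,1)$. For $f\in X_0$, put
\[
u_f(x)=F(\omega_n|x|^n),\qquad F(t)=\int_0^1f(s)s^{\alpha-m}(s-t)^{m-1}\chi_{\{s>t\}}\dd s.
\]
With $t=\omega_n|x|^n$, the chain rule gives
\[
|\nabla^mu_f(x)|\lesssim\sum_{k=1}^mt^{k-\alpha}|F^{(k)}(t)|\lesssim|f(t)|+\sum_{k=1}^{m-1}H_{k-\alpha}|f|(t).
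\]
Weak differentiability across the origin follows from this estimate on approximating $f$ in $L^1$ by functions vanishing near $0$. By \eqref{E:hardy}, we have $u_f\in V$ and
\begin{equation}\label{E:radial}
\|u_f\|_V\le\gamma\|f\|_X,
\end{equation}
where $\gamma$ depends only on $m$ and $n$. For $m=1$ we take $\gamma=n\omega_n^{1/n}$, since then $|\nabla u_f(x)|=n\omega_n^{1/n}|f(t)|$. Set
\[
c_{m,n}=\frac1{m\gamma},\qquad\text{so that}\qquad c_{1,n}=\frac1{n\omega_n^{1/n}}.
\]

For $m=1$, the P\'olya--Szeg\H{o} principle \cite[Lemma~4.1]{CiPi} states that $u^*$ is locally absolutely continuous and $\|t^{1-1/n}(u^*)'(t)\|_X\le c_{1,n}\|u\|_V$ for $u\in V$. Since $\int_0^1u^*g^*=\int_0^1(-u^*)'(t)\,tg^{**}(t)\dd t$, H\"older's inequality yields
\begin{equation}\label{E:first}
\|I_X\|\le c_{1,n}\quad\text{if $m=1$}.
\end{equation}

\subsection{Strictly singular and strictly cosingular operators}
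Let $T\colon E\to F$ be a bounded operator between Banach spaces. It is \emph{strictly singular} if it is bounded below on no infinite-dimensional subspace. For a closed subspace $M\subseteq F$, let $Q_M\colon F\to F/M$ be the quotient map. Following Pe\l czy\'nski \cite{Pe}, $T$ is \emph{strictly cosingular} if $Q_MT$ is surjective for no $M$ of infinite codimension. The \emph{essential norm} $\|T\|_e$ is the distance from $T$ to the compact operators.

We use four of the strict $s$-numbers of Pietsch \cite{Pi}.
\begin{itemize}
\item The \emph{approximation number} $a_N(T)$ is the distance from $T$ to the operators of rank less than $N$.
\item The \emph{isomorphism number} $i_N(T)$ is the supremum of those $\rho\ge0$ for which $BTA=\rho\Id_S$ with contractions $A,B$ and $\dim S\ge N$.
\item The \emph{Bernstein number} $b_N(T)$ is the supremum of those $\rho\ge0$ for which $\|Tx\|\ge\rho\|x\|$ on some subspace of dimension $N$.
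\item The \emph{Mityagin number} $\mity_N(T)$ is the supremum of those $\rho\ge0$ for which
\begin{equation}\label{E:onto}
\rho\ball{F/M}\subseteq Q_MT(\ball{E})
\end{equation}
with some $M$ of codimension at least $N$.
\end{itemize}
Every strict $s$-number $s_N$ satisfies $i_N\le s_N\le a_N$ \cite{Pi}. If \eqref{E:onto} holds, then $\|T^*\phi\|\ge\rho\|\phi\|$ for $\phi\in M^\perp$. Hence $\mity_N(T)\le b_N(T^*)$, and $T$ is strictly cosingular whenever $T^*$ is strictly singular.

\section{Optimal embeddings of general r.i.\ spaces and their non-strict cosingularity}\label{S:general}

This section leads to Theorems~\ref{T:dichotomy} and~\ref{T:all}. The starting point is that the map $g\mapsto t^\alpha g^{**}$ turns concentrating sequences into almost disjoint ones.

\begin{proposition}\label{P:almost}
Let $X$ be an r.i.\ space and $\delta>0$. Let $g_j\in L^\infty$ satisfy $\|g_j\|_{L^1}\to0$, and put $h_j(t)=t^\alpha g_j^{**}(t)$. Along a subsequence, there are numbers $r_1>r_2>\dots>0$, with $r_1$ as in Subsection~\ref{SS:sobolev}, such that
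\[
\|h_j\chi_{(0,1)\setminus J_j}\|_{X'}<\delta2^{-j},\quad\text{where }J_j=(r_{j+1},r_j).
\]
\end{proposition}
\begin{proof}
We have $h_j(t)\le\min\{t^{\alpha-1}\|g_j\|_{L^1},t^\alpha\|g_j\|_{L^\infty}\}$. Given $r_j$, the first bound allows us to choose $g_j$ so that $h_j$ is uniformly as small as we wish on $[r_j,1)$. The second bound then provides $r_{j+1}$.
\end{proof}

The next proposition constructs the quotients.

\begin{proposition}\label{P:quotient}
Let $X$ and $Y\ne L^\infty$ be r.i.\ spaces with $V\hookrightarrow Y$. Let $g_j$ be nonzero, bounded, nonnegative, nonincreasing functions on $(0,1)$ such that $|\supp g_j|\to0$ and
\begin{equation}\label{E:cone}
\Big\|\sum\lambda_jg_j\Big\|_{Y'}\le C_0\Big\|\sum\lambda_jg_j\Big\|_{Y_X'}\quad\text{whenever all $\lambda_j\ge0$}.
\end{equation}
Then, for every $\rho\in(0,c_{m,n}/C_0)$, there is a closed subspace $M\subseteq Y$ of infinite codimension such that $\rho\ball{Y/M}\subseteq Q_MI(\ball{V})$.
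\end{proposition}
\begin{proof}
We may assume that $\|g_j\|_{Y_X'}=1$ and $\supp g_j\subseteq(0,r_1)$. Then $\|g_j\|_{L^1}\to0$ by \eqref{E:holder} and \eqref{E:cone}. Fix $\delta\in(0,1/(2m))$, put $\eta=1/m-\delta$, and apply Proposition~\ref{P:almost}.

Let $G_j(x)=g_j(\omega_n|x|^n)$, with $g_j$ extended by zero. By Fubini's theorem, for $f\in X_0$,
\begin{equation}\label{E:pairing}
\int_\Omega u_fG_j=\int_0^1fK_j,\quad\text{where }K_j(s)=s^{\alpha-1}\int_0^sg_j(t)\Big(1-\frac ts\Big)^{m-1}\dd t.
\end{equation}
Both factors in the last integral are nonincreasing, so Chebyshev's integral inequality gives $h_j/m\le K_j\le h_j$. As $K_j$ is continuous, there is a step function $k_j\ge0$ supported in $J_j$ with $\|K_j-k_j\|_{X'}\le\delta2^{-j}$.

Define
\[
\|\lambda\|_D=\Big\|\sum\lambda_jk_j\Big\|_{X'},\qquad\sigma(\lambda)=\Big\|\sum|\lambda_j|h_j\Big\|_{X'}=\Big\|\sum|\lambda_j|g_j\Big\|_{Y_X'}.
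\]
The last equality holds because the $g_j$ are nonincreasing. We have $\sigma(\lambda)\ge\|\lambda\|_{\ell_\infty}$. Since the $k_j$ are disjoint,
\begin{equation}\label{E:lower}
\|\lambda\|_D=\Big\|\sum|\lambda_j|k_j\Big\|_{X'}\ge\frac{\sigma(\lambda)}m-\delta\|\lambda\|_{\ell_\infty}\ge\eta\,\sigma(\lambda).
\end{equation}
Let $S$ be the dual of the space of finitely supported sequences with the norm $\|\cdot\|_D$, regarded as a sequence space. Define $T_0,T\colon X_0\to S$ and $B\colon Y\to S$ by
\[
T_0f=\Big\{\int_0^1fk_j\Big\}_j,\qquad Tf=\Big\{\int_0^1fK_j\Big\}_j,\qquad Bu=\Big\{\int_\Omega uG_j\Big\}_j.
\]
By \eqref{E:lower} and \eqref{E:cone}, we have $\|T_0\|\le1$, $\|T-T_0\|\le\delta/\eta<1$ and $\|B\|\le C_0/\eta$.

We claim that $T_0(\ball{X_0})=\ball{S}$. Divide each $J_j$ into finitely many intervals on which $k_j$ is constant. Let $Z_N$ be the span of the characteristic functions of these intervals for $j\le N$. Given $c\in\ball{S}$, the Hahn--Banach theorem in the finite-dimensional space $Z_N$ provides $f_N\in Z_N$ such that
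\[
\int f_Nk_j=c_j\quad(j\le N),\qquad\int f_Nh\le\|h\|_{X'}\quad(h\in Z_N).
\]
The averaging projection onto $Z_N$ is a contraction on $X'$. Hence the last inequality holds for all $h\in X'$, that is, $\|f_N\|_X\le1$. The values of the $f_N$ on each fixed interval are bounded, so a subsequence converges a.e.\ to a function $f$. By Fatou's lemma, $f\in\ball{X_0}$, and clearly $T_0f=c$. This proves the claim.

By successive approximation, every $c\in S$ equals $Tf$ for some $f\in X_0$ with $\|f\|_X\le(1-\delta/\eta)^{-1}\|c\|_S$. Moreover, $Bu_f=Tf$ by \eqref{E:pairing}. Thus $B$ is surjective, and $M=\ker B$ has infinite codimension. Given $u\in Y$, take $c=Bu$. Then $u-u_f\in M$ and, by \eqref{E:radial},
\[
\|u_f\|_V\le\frac{\gamma C_0}{\eta-\delta}\|u\|_Y.
\]
The constant tends to $C_0/c_{m,n}$ as $\delta\to0^+$, and the assertion follows.
\end{proof}

We turn to the target $L^\infty$. We combine Lewis's change of density, used for Bernstein numbers of Sobolev embeddings in \cite{BG,LM23}, with piecewise polynomial approximation in the manner of Birman and Solomyak \cite{BiSo}. The use of Besicovitch coverings in such approximations goes back to Rozenblum.

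\begin{proposition}\label{P:endpoint}
If $X\subseteq L^{n/m,1}$ is an r.i.\ space, then
\[
i_N(I_X)\approx\mity_N(I_X)\approx b_N(I_X^*)\approx N^{-m/n}.
\]
\end{proposition}
\begin{proof}
We may give $Y_X$ the usual norm of $L^\infty$. The lower bound is proved as in \cite{LMu}. Place in $\Omega$ disjoint balls $D_1,\dots,D_N$ of radius comparable to $N^{-1/n}$. Take $\zeta_j\in C_c^\infty(D_j)$ equal to $1$ on a smaller ball, with $|\nabla^m\zeta_j|\lesssim N^\alpha$. The map $\lambda\mapsto\sum\lambda_j\zeta_j$ from $\ell_\infty^N$ to $V$ has norm $\lesssim N^\alpha$, and averaging over the smaller balls recovers $\lambda$. Hence $i_N(I_X)\gtrsim N^{-\alpha}$.

Since $i_N(I_X)\le\mity_N(I_X)\le b_N(I_X^*)$, it remains to bound the last quantity for large $N$. Let $Z\subseteq(L^\infty)^*$ be $N$-dimensional, with $\|I_X^*\phi\|\ge\rho\|\phi\|$ on $Z$ for some $\rho>0$. There is a finite set $\mathcal F\subseteq\ball{V}$ such that $\max_{u\in\mathcal F}|\phi(u)|\ge\frac34\rho\|\phi\|$ for $\phi\in Z$. The functions in $V$ have uniformly continuous representatives on $\R^n$. Restrict each $\phi\in Z$ to $C(\overline\Omega)$, and convolve the resulting measure with one sufficiently concentrated mollifier. This does not increase norms, and it changes $\phi(u)$, $u\in\mathcal F$, by at most $\frac14\rho\|\phi\|$. We obtain an $N$-dimensional space $Z_1\subseteq L^1(\R^n)$ with
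\begin{equation}\label{E:Z1}
\sup_{u\in\ball{V}}\Big|\int ug\Big|\ge\frac\rho2\|g\|_{L^1}\quad\text{for every $g\in Z_1$}.
\end{equation}
By Lewis's theorem \cite{Le}, there are a probability measure $\dd\nu=h\dd x$ and functions $\phi_1,\dots,\phi_N$, orthonormal in $L^2(\nu)$, such that $\sum\phi_i^2=N$ $\nu$-a.e.\ and the functions $\phi_ih$ span $Z_1$.

Put $p=n/m\in(1,\infty)$ and let $K\ge2$. Each point of $\overline\Omega$ is the center of a closed ball of $\nu$-measure $1/K$. By the Besicovitch covering theorem, some of these balls, say $D_i$, cover $\overline\Omega$ with multiplicity at most $\beta=\beta(n)$. There are at most $\beta K$ of them. Choose pairwise disjoint sets $E_i\subseteq D_i$ with the same union. Let $\mathcal P$ be the space of functions that are polynomials of degree less than $m$ on each $E_i$ and vanish elsewhere. As $\dim\mathcal P\lesssim K$, we can fix $K\approx N$ so that $\dim\mathcal P\le N/2$.

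Let $u\in\ball{V}$ and $f=|\nabla^mu|$. By Sobolev's integral representation, there are polynomials $P_i$ of degree less than $m$ such that
\[
|u(x)-P_i(x)|\lesssim\int_{D_i}\frac{f(y)}{|x-y|^{n-m}}\dd y\lesssim\int_0^\infty|D_i\cap\{f>s\}|^{\frac1p}\dd s\quad\text{for $x\in D_i$}.
\]
The constants depend only on $m$ and $n$. For $P=\sum P_i\chi_{E_i}\in\mathcal P$, Minkowski's inequality gives
\begin{equation}\label{E:spline}
\|u-P\|_{L^p(\nu)}\lesssim K^{-\frac1p}\int_0^\infty\Big(\sum_i|D_i\cap\{f>s\}|\Big)^{\frac1p}\dd s\lesssim K^{-\frac1p}\|f\|_{L^{p,1}}\lesssim N^{-\alpha}.
\end{equation}

The functions in the span of the $\phi_i$ that are orthogonal to $\mathcal P$ in $L^2(\nu)$ form a space of dimension at least $N/2$. Let $\{\psi_l\}$ be an orthonormal basis of it, and put $\Psi=(\sum\psi_l^2)^{1/2}$. Then $\Psi\le\sqrt N$ and $\int\Psi^2\dd\nu\ge N/2$, whence $\int\Psi\dd\nu\ge\sqrt N/2$. For $\psi=\sum\pm\psi_l$ with independent random signs, Khintchine's inequality yields
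\[
\E\|\psi\|_{L^{p'}(\nu)}\lesssim\sqrt N\lesssim\E\|\psi\|_{L^1(\nu)}.
\]
Choose signs for which $\|\psi\|_{L^{p'}(\nu)}\lesssim\|\psi\|_{L^1(\nu)}$, and put $g=\psi h\in Z_1\setminus\{0\}$. By \eqref{E:spline},
\[
\Big|\int ug\Big|=\Big|\int(u-P)\psi\dd\nu\Big|\lesssim N^{-\alpha}\|g\|_{L^1}\quad\text{for every $u\in\ball{V}$}.
\]
Together with \eqref{E:Z1}, this shows that $\rho\lesssim N^{-\alpha}$.
\end{proof}

We can now prove the dichotomy.

\begin{theorem}\label{T:dichotomy}
Let $1\le m<n$ and let $X$ be any r.i.\ space.
\begin{enumerate}
\item[(i)] If $X\not\subseteq L^{n/m,1}$, then $I_X$ is not strictly cosingular, $I_X^*$ is not strictly singular, and $\mity_N(I_X)\ge c_{m,n}$ for every $N$. If moreover $m=1$, then
\[
\mity_N(I_X)=\|I_X\|=\frac1{n\omega_n^{1/n}}\quad\text{for every $N\in\N$}.
\]
\item[(ii)] If $X\subseteq L^{n/m,1}$, then $I_X$ is strictly cosingular, $I_X^*$ is strictly singular, and $\mity_N(I_X)\approx N^{-m/n}$.
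\end{enumerate}
\end{theorem}
\begin{proof}
For (i), apply Proposition~\ref{P:quotient} with $Y=Y_X\neq L^\infty$, $g_j=\chi_{(0,1/j)}$ and $C_0=1$, and use \eqref{E:first} if $m=1$. Part (ii) follows from Proposition~\ref{P:endpoint}.
\end{proof}

Thus every embedding $V\to L^\infty$ is strictly cosingular. The next theorem settles all the other targets. Its condition (iii) says that the inclusion $Y'\hookrightarrow Y_X'$ is not disjointly strictly singular (see \cite{He}). In particular, strict cosingularity depends on $X$ only through $Y_X$.

\begin{theorem}\label{T:all}
Let $1\le m<n$, and let $X$ and $Y\ne L^\infty$ be r.i.\ spaces with $V\hookrightarrow Y$. The following are equivalent.
\begin{enumerate}
\item[(i)] $I\colon V\to Y$ is not strictly cosingular.
\item[(ii)] $I^*$ is not strictly singular.
\item[(iii)] There is a disjoint sequence of nonzero functions $d_j\in Y'$ on whose span the norms of $Y'$ and $Y_X'$ are equivalent.
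\end{enumerate}
\end{theorem}
\begin{proof}
We begin with two observations.

(a) \emph{If $Y'\not\subseteq(Y_X')_b$, then \textup{(iii)} holds with bounded $d_j$.} Indeed, there are then $d\in Y'$ and $c>0$ with $\|d\chi_{\{|d|>L\}}\|_{Y_X'}>c$ for all $L$. By the Fatou property, there are $L_1<L_2<\cdots$ such that $d_j=d\chi_{\{L_j<|d|\le L_{j+1}\}}$ satisfies $\|d_j\|_{Y_X'}>c$. Hence
\[
\Big\|\sum\lambda_jd_j\Big\|_{Y'}\le\|d\|_{Y'}\|\lambda\|_{\ell_\infty}\le\frac{\|d\|_{Y'}}c\Big\|\sum\lambda_jd_j\Big\|_{Y_X'}.
\]

(b) \emph{If $Y_X\not\subseteq Y_b$, then \textup{(iii)} holds.} In the same way, we find $u\in Y_X$, $c>0$ and pairwise disjoint sets $E_j$ with $\|u\chi_{E_j}\|_Y>c$. Choose $d_j\in\ball{Y'}$ supported in $E_j$ with $\int|ud_j|>c$. Then
\[
c\Big\|\sum\lambda_jd_j\Big\|_{Y'}\le c\|\lambda\|_{\ell_1}\le\int|u|\,\Big|\sum\lambda_jd_j\Big|\le\|u\|_{Y_X}\Big\|\sum\lambda_jd_j\Big\|_{Y_X'}.
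\]

The implication (i)$\Rightarrow$(ii) is true for every operator.

Assume (ii). In proving (iii), we may suppose by (a) and (b) that $Y'\subseteq(Y_X')_b$ and $Y_X\subseteq Y_b$. Restricting a functional $\phi\in Y^*$ to $Y_b$ then preserves $I^*\phi$ and does not increase the norm. Since $(Y_b)^*=Y'$, there are an infinite-dimensional subspace $Z\subseteq Y'$ and $c>0$ with $\|I^*z\|\ge c\|z\|_{Y'}$ on $Z$. Take $z_k\in Z\cap\ball{Y'}$ with mutual distances at least $1/2$.

For $L\in\N$, let $\tau_L(s)=\max\{-L,\min\{s,L\}\}$. The operator $I^*\colon L^\infty\to V^*$ is compact, being the adjoint of the embedding $V\to L^1$. So for each $L$ we can choose $k\ne l$ with $\|I^*(\tau_L(z_k)-\tau_L(z_l))\|\le c2^{-L-3}$. Put
\[
y_L=z_k-z_l,\qquad e_L=(z_k-\tau_L(z_k))-(z_l-\tau_L(z_l)).
\]
Then $|e_L|\le|y_L|$, because $s\mapsto s-\tau_L(s)$ is $1$-Lipschitz, and $|\supp e_L|\lesssim1/L$. Apply \eqref{E:disjoint} to $\{e_L\}$ in $Y_X'$, and note that $\|I^*g\|\le\|I_X\|\|g\|_{Y_X'}$. Along a subsequence, we get $y_j\in Z$ and disjoint $d_j$ with
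\[
\|y_j\|_{Y'}\ge\tfrac12,\qquad|d_j|\le|y_j|,\qquad\|I^*(y_j-d_j)\|\le c2^{-j-2}.
\]
Let $\Sigma=\E\|\sum\pm\lambda_jy_j\|_{Y'}$, with independent random signs. Pointwise, we have $\E|\sum\pm\lambda_jy_j|\ge\max_j|\lambda_jy_j|$. Hence $\Sigma\ge\|\sum\lambda_jd_j\|_{Y'}$ and $\Sigma\ge\frac12\|\lambda\|_{\ell_\infty}$. On the other hand,
\[
c\Sigma\le\E\Big\|I^*\sum\pm\lambda_jy_j\Big\|\le\|I_X\|\Big\|\sum\lambda_jd_j\Big\|_{Y_X'}+\frac c4\|\lambda\|_{\ell_\infty}.
\]
The last term is at most $c\Sigma/2$ and can be absorbed. It follows that the $d_j$ are nonzero and satisfy (iii).

Finally, assume (iii). We may take the $d_j$ bounded. If $Y'\not\subseteq(Y_X')_b$, this is (a). Otherwise, normalize $d_j$ in $Y_X'$ and truncate it with an error of at most $2^{-j-1}$ in $Y_X'$. This does not increase $\|\sum\lambda_jd_j\|_{Y'}$, and it decreases $\|\sum\lambda_jd_j\|_{Y_X'}$ by at most one half.

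So let $d_j$ be bounded with $\|d_j\|_{Y_X'}=1$, and put $s_j=|\supp d_j|\to0$. Then $\|d_j\|_{L^\infty}\ge1/\varphi_{Y_X'}(s_j)\to\infty$, while $\|d_j\|_{Y'}\lesssim1$. Hence $Y'\ne L^\infty$. Along a subsequence, $s_j$ decreases and $\|d_j\|_{L^\infty}\varphi_{Y'}(s_{j+1})\le2^{-j}$. The functions $d_j^*\chi_{(s_{j+1},s_j)}$ are disjoint, and their distribution functions do not exceed those of the $d_j$. Therefore, for $\lambda_j\ge0$,
\[
\Big\|\sum\lambda_jd_j^*\Big\|_{Y'}\le\Big\|\sum\lambda_jd_j\Big\|_{Y'}+\|\lambda\|_{\ell_\infty}\lesssim\Big\|\sum\lambda_jd_j\Big\|_{Y_X'}\le\Big\|\sum\lambda_jd_j^*\Big\|_{Y_X'}.
\]
The last step uses \eqref{E:KP} and the subadditivity of $g\mapsto g^{**}$. Now (i) follows from Proposition~\ref{P:quotient} with $g_j=d_j^*$.
\end{proof}

We close the section with a class of spaces for which subspaces and quotients can be treated simultaneously. Put $Hf(t)=\int_t^1f(s)s^{\alpha-1}\dd s$. By \cite[Theorem~A]{KP06}, the assumption \eqref{E:domain} below implies that $X$ is the largest r.i.\ domain for the target $Y_X$.

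\begin{proposition}\label{P:domain}
Let $X$ be an r.i.\ space such that $Y_X\ne L^\infty$ and
\begin{equation}\label{E:domain}
\|f\|_X\lesssim\|Hf^*\|_{Y_X}\quad\text{for every measurable $f$}.
\end{equation}
Then the identity of an infinite-dimensional Banach space factors through $I_X$. In particular, $I_X$ is not strictly singular.
\end{proposition}
\begin{proof}
Write $Y=Y_X$. Let $t_1=r_1$, and choose $t_{j+1}\in(0,t_j/4)$ with $\varphi_Y(t_{j+1})\le2^{-j}\varphi_Y(t_j/4)$. Take $\zeta\in C_c^\infty(1/4,1)$ equal to $1$ on $(1/2,3/4)$. The functions $u_j(x)=\zeta(\omega_n|x|^n/t_j)$ are disjoint, $|\nabla^mu_j|\lesssim t_j^{-\alpha}$, and $u_j=1$ on an annulus $E_j$ of measure $t_j/4$.

Let $S$ be the Banach space of all sequences $\lambda$ with $\|\lambda\|_S=\|\sum\lambda_j\chi_{E_j}\|_Y<\infty$. For $\lambda\in S$, the function $f=\sum|\lambda_j|t_j^{-\alpha}\chi_{(0,t_j)}$ is nonincreasing, and $Hf\le\alpha^{-1}\sum|\lambda_j|\chi_{(0,t_j)}$. By \eqref{E:domain},
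\[
\|f\|_X\lesssim\Big\|\sum|\lambda_j|\chi_{(t_{j+1},t_j)}\Big\|_Y+\sum|\lambda_j|\varphi_Y(t_{j+1})\le5\|\lambda\|_S.
\]
Thus $A\lambda=\sum\lambda_ju_j$ converges in $W^{m,1}$, and $\|A\lambda\|_V\lesssim\|f\|_X\lesssim\|\lambda\|_S$. Averaging over the sets $E_j$ defines a contraction $B\colon Y\to S$ with $BI_XA=\Id_S$.
\end{proof}

\begin{remark}
Proposition~\ref{P:domain} applies whenever $H_{-\alpha}=t^{-\alpha}H$ is bounded on $X$, that is \cite{Bo}, whenever the lower Boyd index of $X$ (which is $1/p$ for $L^p$) exceeds $m/n$. Indeed, then $t^{-\alpha}\in X$, so $X\not\subseteq L^{n/m,1}$. For nonincreasing $h\ge0$ and $g=t^{-\alpha}h$, duality gives $\|g\|_{Y_X'}=\|t^{\alpha-1}\int_0^ts^{-\alpha}h(s)\dd s\|_{X'}\lesssim\|h\|_{X'}$. Since $\int f^*h\le\int f^*t^\alpha g^{**}=\int gHf^*$, we obtain \eqref{E:domain}.
\end{remark}

\section{Optimal embeddings of $\Lambda$ spaces and their sharp non-strict singularity}\label{S:Lambda}

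The main result, Theorem~\ref{T:main}, needs three auxiliary propositions. For an embedding $I\colon V\to Y$, set
\[
\kappa(I)=\lim_{t\to0^+}\sup\{\|u\chi_E\|_Y:u\in\ball{V},\ |E|\le t\}.
\]
The first proposition bounds all $s$-numbers from above.

\begin{proposition}\label{P:approx}
Let $X$ and $Y\ne L^\infty$ be r.i.\ spaces with $V\hookrightarrow Y$. Then $\lim_{N\to\infty}a_N(I)\le\kappa(I)$.
\end{proposition}
\begin{proof}
Let $P_k$ be the operator of averaging over the intersections of $\Omega$ with the dyadic cubes of side $2^{-k}$. It has finite rank. By compactness, $\|u-P_ku\|_{L^1}\to0$ uniformly on $\ball{V}$. Doob's inequality shows that $u^\#=\sup_k|P_ku|$ satisfies $(u^\#)^*\le u^{**}$.

For $g\in Y_X'$, put $\tilde g(t)=\int_t^1g^*(s)s^{-1}\dd s$. Then $\tilde g^{**}=g^{**}+\tilde g$ and $t^\alpha\tilde g\le H_\alpha(s^\alpha g^{**})$. So $\|\tilde g\|_{Y_X'}\lesssim\|g\|_{Y_X'}$ by \eqref{E:hardy}. As $\int u^{**}g^*=\int u^*\tilde g$, we get $\|u^{**}\|_{Y_X}\lesssim\|u\|_{Y_X}$. Consequently, $C=\sup_{u\in\ball{V}}\|u^\#\|_Y$ is finite.

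Fix $\eps>0$. Choose $L_1$ so large that $\int_{\{|g|>L_1\}}|ug|\le\kappa(I)+\eps$ for all $u\in\ball{V}$ and $g\in\ball{Y'}$. Since $\ball{Y'}$ is uniformly integrable, we can choose alternately $k_i$ and $L_{i+1}>L_i$ so that, for all such $u$ and $g$,
\[
L_i\|u-P_{k_i}u\|_{L^1}\le\eps,\qquad\|P_{k_i}u\|_{L^\infty}\int_{\{|g|>L_{i+1}\}}|g|\le\eps.
\]
Then
\[
\int_\Omega|u-P_{k_i}u||g|\le\kappa(I)+3\eps+\int_{\{L_i<|g|\le L_{i+1}\}}u^\#|g|.
\]
Averaging over $i=1,\dots,r$, we obtain $\|I-\frac1r\sum_{i=1}^rP_{k_i}I\|\le\kappa(I)+3\eps+C/r$, and the assertion follows.
\end{proof}

The second proposition concentrates a Sobolev function on a small set at almost no cost. Smooth truncation of potentials goes back to Maz'ya and Adams, and estimates like \eqref{E:hedberg} to Hedberg; see \cite[Chapter~3]{AH}. The derivatives of order $m$ of a Riesz potential are singular integrals, which \eqref{E:maximal} does not control. We therefore modify the potential so that these derivatives, too, are bounded pointwise by the Hardy--Littlewood maximal function $\Mx$.

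\begin{proposition}\label{P:truncation}
Let $X$ be an r.i.\ space satisfying \eqref{E:maximal}. For every $\eps>0$ there is $L>0$ such that for each $u\in\ball{V}$ there is $z\in V$ with
\[
\|z\|_V\le1+\eps,\qquad|\supp z|\le\eps,\qquad z=u\ \text{ a.e.\ on }\{|u|>L\}.
\]
\end{proposition}
\begin{proof}
Let $u\ne0$ and $f=|\nabla^mu|$, both extended by zero. The implicit constants below depend only on $m$, $n$, $\Omega$ and $X$. We have $(\Mx f)^*\lesssim f^{**}$ \cite[Chapter~3, Theorem~3.8]{BS}. By \eqref{E:maximal}, it follows that $\Mx f\in L^1_{\mathrm{loc}}(\R^n)$ and $\|\Mx f\|_{X(\Omega)}\lesssim1$.

For $k\ge0$, let $\phi_k(x)=2^{kn}(1+|2^kx|^2)^{-n}$, and define the positive smooth functions
\[
f_k=\phi_k*f,\qquad\xi_k=2^{-km}f_k,\qquad\tilde\xi_k=\sum_{l=0}^k2^{-(k-l)/2}\xi_l,\qquad\theta_k=\frac{\xi_k^2}{\tilde\xi_k}.
\]
Put $U=\sum_k\theta_k$. We have $f_k\lesssim\Mx f$ and, for $j\le m$, $|\nabla^j\phi_k|\lesssim2^{kj}\phi_k$. The latter estimate passes to $\xi_k$ and $\tilde\xi_k$, and so $|\nabla^j\theta_k|\lesssim2^{kj}\theta_k$. Moreover, $\theta_k\le\xi_k$ and $\sum\tilde\xi_k\le4\sum\xi_k$. The Cauchy--Schwarz inequality gives $(\sum\xi_k)^2\le U\sum\tilde\xi_k$. Hence
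\begin{equation}\label{E:U}
U\le\sum_k\xi_k\le4U\quad\text{a.e.},\qquad\int_{\R^n}U\lesssim1.
\end{equation}

We claim that
\begin{equation}\label{E:top}
\sum_k2^{km}\theta_k=\sum_kf_k\frac{\xi_k}{\tilde\xi_k}\lesssim\Mx f.
\end{equation}
Fix a point, and group the indices $k$ according to the integer $i$ for which $2^i\le f_k<2^{i+1}$ there. If $l$ is the least index in the group of $k$, then
\[
\frac{\xi_k}{\tilde\xi_k}\le2^{(k-l)/2}\frac{\xi_k}{\xi_l}=2^{-(k-l)(m-\frac12)}\frac{f_k}{f_l}\le2\cdot2^{-(k-l)/2}.
\]
So the $i$th group contributes $\lesssim2^i$ to the sum. It is empty unless $2^i\lesssim\Mx f$, and \eqref{E:top} follows. In particular, $U\in W^{m,1}_{\mathrm{loc}}(\R^n)$, and its series may be differentiated term by term.

For $0\le j<m$, Sobolev's representation gives $|\nabla^ju|\lesssim|x|^{m-j-n}*f$. Also, $|x|^{m-j-n}\lesssim\sum_k2^{k(j-m)}\phi_k(x)$ if $|x|\le\operatorname{diam}\Omega$. Thus $|\nabla^ju|+|\nabla^jU|\lesssim\sum_k2^{kj}\xi_k$ a.e. We conclude that
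\begin{equation}\label{E:hedberg}
|\nabla^ju|+|\nabla^jU|\lesssim U^{1-\frac jm}(\Mx f)^{\frac jm}\quad\text{a.e.\ in $\R^n$, for $0\le j\le m$}.
\end{equation}
For $j=0$ this follows from \eqref{E:U}, and for $j=m$ from \eqref{E:top}. For $0<j<m$, use $\xi_k\lesssim\min\{U,2^{-km}\Mx f\}$ and sum the two geometric series.

Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $R\ge1$, put $\Theta(s)=\vartheta(R^{-1}\log s)$ if $s>0$, and $\Theta(s)=0$ otherwise. Then $|\Theta^{(i)}(s)|\lesssim R^{-1}s^{-i}$ for $s>0$ and $1\le i\le m$. Define $z=\Theta(U)u$.

Differentiate $z$ formally $j\le m$ times. Apart from $\Theta(U)\nabla^ju$, each term is a product of $\Theta^{(i)}(U)$ with $i\ge1$, of $i$ derivatives of $U$, and of $u$ or a derivative of it, the orders adding up to $j$. By \eqref{E:hedberg},
\begin{equation}\label{E:z}
|\nabla^jz-\Theta(U)\nabla^ju|\lesssim R^{-1}U^{1-\frac jm}(\Mx f)^{\frac jm}.
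\end{equation}
The formal derivatives are therefore locally integrable, and they vanish a.e.\ outside $\Omega$. Those of order less than $m$ are smooth functions of finitely many $W^{1,1}_{\mathrm{loc}}$ functions, so they are locally absolutely continuous on almost all lines parallel to the axes. By induction on $j$, the formal derivatives are the weak ones.

Thus $z\in V$, and \eqref{E:z} gives $\|z\|_V\le1+C/R$. By \eqref{E:U}, $|\supp z|\le|\{U>e^R\}|\lesssim e^{-R}$. Finally, $z=u$ where $U\ge e^{2R}$, and $|u|\le CU$ a.e. It suffices to take $R$ large and $L=Ce^{2R}$.
\end{proof}

\begin{definition}
Let $r\in[1,\infty]$. An r.i.\ space $Z$ has \emph{property} $(U_r)$ if, for every $\eps>0$, each disjoint sequence $\{f_j\}\subseteq\ball{Z}\cap L^\infty$ has a subsequence along which $\|\sum\lambda_jf_j\|_Z\le(1+\eps)\|\lambda\|_{\ell_r}$ for all $\lambda$.
\end{definition}

The statements about $X$ and $X'$ in the third proposition are variants of the classical results on disjoint sequences in Lorentz spaces \cite{FJT,KM}. We prove them because we need the constant $1+\eps$ for arbitrary weights.

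\begin{proposition}\label{P:upper}
Let $q\in[1,\infty)$ and let $X=\Lambda^q_w$ be normable. Then $X$ has $(U_q)$ and $X'$ has $(U_{q'})$. If $Y_X\ne L^\infty$, then $Y_X'$ has $(U_{q'})$ as well.
\end{proposition}
\begin{proof}
Let $\{f_j\}\subseteq\ball{X}$ be disjoint. Since $X^*=X'$, it follows from \eqref{E:envelope} and the Hahn--Banach theorem that $\ball{X}$ is the closed convex hull of $\{f:[f]\le1\}$. So $f_j$ is within $\eps2^{-j}$ of a convex combination of finitely many functions $f_{j,l}$ with $[f_{j,l}]\le1$. These may be taken bounded and supported in $\supp f_j$. Let $\varpi$ be the modulus of continuity of $W$. Choose a subsequence inductively so that
\[
L_{j-1}^q\,\varpi(|\supp f_j|)\le\eps2^{-j},\quad\text{where $L_0=0$ and }L_j=\max_{i\le j}\max_l\|f_{i,l}\|_{L^\infty}.
\]

Let $\|\lambda\|_{\ell_q}=1$, fix any indices $l_i$, and put $F_j=\sum_{i\le j}\lambda_if_{i,l_i}$. For $s\ge L_{j-1}$, we have $\{|F_j|>s\}=\{|\lambda_jf_{j,l_j}|>s\}$. For $s<L_{j-1}$, we use $|\{|F_j|>s\}|\le|\{|F_{j-1}|>s\}|+|\supp f_j|$. Then \eqref{E:Lambda} gives
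\[
[F_j]^q\le[F_{j-1}]^q+|\lambda_j|^q+\eps2^{-j},
\]
and so $[F_j]^q\le1+\eps$ for all $j$. The sum $\sum\lambda_jf_j$ is within $\eps$ of a convex combination of such functions. Its norm is therefore at most $1+2\eps$, which proves $(U_q)$.

Next, let $\{h_j\}\subseteq\ball{X'}\cap L^\infty$ be disjoint. Suppose first that $c=\varphi_{X'}(0^+)>0$. Then $|h_j|\le1/c$. After finitely many terms are discarded, the union $E$ of the supports satisfies $\varphi_{X'}(|E|)\le(1+\eps)c$. Hence $\|\sum\lambda_jh_j\|_{X'}\le(1+\eps)\|\lambda\|_{\ell_\infty}$, which suffices.

If $c=0$, then $\ball{X}$ is uniformly integrable. Also, $\|h_j\|_{L^1}\to0$ by \eqref{E:holder}. So we can choose a subsequence and new levels $0=L_0<L_1<\cdots$ such that, whenever $[f]\le1$,
\[
L_{j-1}\|h_j\|_{L^1}\le\eps2^{-j},\qquad\|h_j\|_{L^\infty}\int_{\{|f|>L_j\}}|f|\le\eps2^{-j}.
\]
For such $f$, put $\psi_j=\min\{|f|,L_j\}-\min\{|f|,L_{j-1}\}$. Since $|f|\le L_{j-1}+\psi_j+|f|\chi_{\{|f|>L_j\}}$, we have $\int|fh_j|\le[\psi_j]+\eps2^{1-j}$. Moreover, $\psi_j^*=\min\{f^*,L_j\}-\min\{f^*,L_{j-1}\}$. Thus $\sum(\psi_j^*)^q\le(f^*)^q$, and $\sum[\psi_j]^q\le1$. So the sequence $\{\int|fh_j|\}_j$ has norm at most $1+2\eps$ in $\ell_q$. By \eqref{E:envelope}, this proves $(U_{q'})$.

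Finally, let $Y_X\ne L^\infty$, and let $\{g_j\}\subseteq\ball{Y_X'}\cap L^\infty$ be disjoint. Then $\|g_j\|_{L^1}\to0$. Apply Proposition~\ref{P:almost} with $\delta=\eps$, and then $(U_{q'})$ to the disjoint functions $t^\alpha g_j^{**}\chi_{J_j}\in\ball{X'}\cap L^\infty$. Along a subsequence,
\[
\Big\|\sum\lambda_jg_j\Big\|_{Y_X'}\le\Big\|\sum|\lambda_j|t^\alpha g_j^{**}\Big\|_{X'}\le(1+2\eps)\|\lambda\|_{\ell_{q'}}.\qedhere
\]
\end{proof}

We come to the main result. Lambda spaces carry the norm \eqref{E:envelope}, which is the usual one for nonincreasing weights. This choice affects only the exact constants.

\begin{theorem}\label{T:main}
Let $1\le m<n$ and $q\in[1,\infty)$, and let $X=\Lambda^q_w$ be normable.
\begin{enumerate}
\item[(i)] Let $Y$ be either a normable space $\Lambda^q_v$ with $V\hookrightarrow Y$, or the space $Y_X$, provided that $Y_X\ne L^\infty$. For every $\rho\in(0,\|I\|_e)$ there are operators $A\colon\ell_q\to V$ and $B\colon Y\to\ell_q$ such that
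\begin{equation}\label{E:factor}
\|A\|\le1,\qquad\|B\|\le1,\qquad BIA=\rho\Id_{\ell_q}.
\end{equation}
Moreover, every strict $s$-number satisfies
\begin{equation}\label{E:limit}
\lim_{N\to\infty}s_N(I)=\|I\|_e=\kappa(I).
\end{equation}
This number is also the distance from $I$ to the strictly singular operators, and to the strictly cosingular ones.
\item[(ii)] If $X\not\subseteq L^{n/m,1}$, then $\|I_X\|_e\ge c_{m,n}$. Hence the identity of $\ell_q$ factors through $I_X$, and $I_X$ is not strictly singular. If moreover $m=1$, then $s_N(I_X)=n^{-1}\omega_n^{-1/n}$ for every $N$ and every strict $s$-number.
\item[(iii)] If $X\subseteq L^{n/m,1}$, then $I_X$ is strictly singular.
\end{enumerate}
\end{theorem}
\begin{proof}
In (i) we have $Y\ne L^\infty$, and $Y'$ has $(U_{q'})$ by Proposition~\ref{P:upper}. Write $\kappa=\kappa(I)$. We first prove \eqref{E:factor} for $0<\rho<\kappa$.

Choose $u_j\in\ball{V}$ and sets $E_j$ with $|E_j|\to0$ and $\|u_j\chi_{E_j}\|_Y\to\kappa$. If $q>1$, we may also assume that $|\supp u_j|\to0$. Indeed, \eqref{E:maximal} then holds. Given $\eps>0$, the functions $z_j$ provided by Proposition~\ref{P:truncation} satisfy
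\[
\|z_j\chi_{E_j}\|_Y\ge\|u_j\chi_{E_j}\|_Y-L\varphi_Y(|E_j|)\to\kappa.
\]
It suffices to take a diagonal sequence of the functions $z_j/(1+\eps)$ as $\eps\to0^+$.

Along a subsequence, $u_j\to u$ in $L^1$ and a.e. We have $u\in Y$ by Fatou's lemma, and $u=0$ if $q>1$. Choose $g_j\in\ball{Y'}\cap L^\infty$ supported in $E_j$ with $\int u_jg_j\to\kappa$. Applying \eqref{E:disjoint} to $\{u_jg_j\}$ in $L^1$ and restricting $g_j$ to the resulting sets, we may assume that the $g_j$ are disjoint.

Fix $\eps\in(0,\kappa/3)$, and define
\[
A_0\lambda=\sum\lambda_ju_j,\qquad B_0y=\Big\{\int_\Omega yg_j\Big\}_j.
\]
By $(U_{q'})$ and duality, $\|B_0\colon Y\to\ell_q\|\le1+\eps$ along a subsequence. We can also arrange that $\|A_0\colon\ell_q\to V\|\le1+2\eps$. For $q=1$ this is the triangle inequality. For $q>1$, recall that $\nabla^mu_j=0$ a.e.\ outside $\supp u_j$, and apply \eqref{E:disjoint} with $\delta=\eps$, followed by $(U_q)$, to $\{|\nabla^mu_j|\}$ in $X$. Both bounds persist along further subsequences.

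The matrix of $B_0IA_0$ has the entries $\gamma_{ji}=\int u_ig_j$, and $\gamma_{jj}\to\kappa$. For fixed $i$, we have $\gamma_{ji}\to0$ as $j\to\infty$, since $B_0u_i\in\ell_q$. For fixed $j$, we have $\gamma_{ji}\to c_j=\int ug_j$ as $i\to\infty$, since $g_j$ is bounded. The sequence $\{c_j\}=B_0u$ is summable if $q=1$ and zero if $q>1$. Hence, along a last subsequence,
\[
\sup_j|\gamma_{jj}-\kappa|\le\eps,\qquad\sum_j|c_j|\le\eps,\qquad\sum_{j<i}\big(|\gamma_{ji}-c_j|+|\gamma_{ij}|\big)\le\eps.
\]
The matrix with entries $c_j\chi_{\{j<i\}}$ has norm at most $\sum|c_j|$ on $\ell_1$. Therefore, for every $q$,
\[
\|B_0IA_0-\kappa\Id_{\ell_q}\|\le3\eps.
\]
So $B_0IA_0$ has an inverse $D$ with $\|D\|\le(\kappa-3\eps)^{-1}$. The operators $B=B_0/(1+\eps)$ and $A=\rho(1+\eps)A_0D$ satisfy \eqref{E:factor} if $\eps$ is small enough.

It follows that $i_N(I)\ge\kappa$ for every $N$. By Proposition~\ref{P:approx}, all strict $s$-numbers converge to $\kappa$. If $\|I-T\|<\rho<\kappa$, then $BTA$ is invertible. Thus $T$ is bounded below on $A(\ell_q)$, and $Q_{\ker B}T$ is surjective. The distances from $I$ to the compact, the strictly singular and the strictly cosingular operators are therefore at least $\kappa$. All three classes contain the operators of finite rank, so these distances equal $\kappa$ by Proposition~\ref{P:approx}. This proves (i).

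In (ii), we have $\|I_X\|_e=\lim\mity_N(I_X)\ge c_{m,n}$ by \eqref{E:limit} and Theorem~\ref{T:dichotomy}. If $m=1$, then $c_{1,n}\le i_N(I_X)\le s_N(I_X)\le\|I_X\|\le c_{1,n}$ by \eqref{E:first}.

In (iii), let $Q$ be a cube containing $\Omega$. The Sobolev--Lorentz inequality of order $m-1$ shows that $I_X$ factors through $V_0^1L^{n,1}(Q)\to C(\overline Q)$. The Bernstein numbers of the latter embedding are of order $N^{-1/n}$ \cite[Theorem~1.1]{LMu}, so $I_X$ is strictly singular.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item[(i)] If $u_j$ is the image under $A$ of the $j$th unit vector, then \eqref{E:factor} gives
\[
\Big\|\sum\lambda_ju_j\Big\|_V\le\|\lambda\|_{\ell_q},\qquad\Big\|\sum\lambda_ju_j\Big\|_Y\ge\rho\|\lambda\|_{\ell_q}.
\]
These are the two estimates of \cite[Theorem~4.5]{LM25}. By \eqref{E:limit} for the Bernstein numbers, they cannot hold with $\rho>\|I\|_e$. The operators $\rho^{-1}ABI$ and $\rho^{-1}IAB$ project $V$ and $Y$, respectively, onto the closed span of the $u_j$.
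\item[(ii)] Condition \eqref{E:LM} fails for $X=L^{n/m,q}$, $q\in(1,\infty)$, whereas Theorem~\ref{T:main} applies. In particular, it covers the limiting embedding of $V_0^mL^{n/m}(\Omega)$ into the Brezis--Wainger space.
\item[(iii)] For $I\colon V_0^mL^p(\Omega)\to L^{p^*,p}(\Omega)$ with $1\le p<n/m$, scaling shows that $\kappa(I)=\|I\|$. Hence all strict $s$-numbers equal $\|I\|$. For the Bernstein numbers, this is due to Lang and Mihula \cite{LM23}.
\end{enumerate}
\end{remark}

\end{document}
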